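\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\der}[2]{\tfrac{\mathrm{d}#1}{\mathrm{d}#2}}
\newcommand{\Pe}{P_{\mathbf{e}}}
\newcommand{\Pc}{P_{\mathbf{c}}}
\newcommand{\Esc}{E_{sc}}
\newcommand{\ev}{\mathcal{E}}

\begin{document}
\title{An Elementary Proof of the Refined Strong Converse for Constant Composition Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The refined strong converse of Cheng and Nakibo\u{g}lu,
\(\Pe\geq 1-A n^{-0.5(1-\Esc'(R))}e^{-n\Esc(R)}\),
is derived from one change of measure and a short concentration argument
going back to Stein, without the Berry--Esseen theorem.
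The derivation covers arbitrary output spaces, list decoding, and every
block length, and it yields a smaller constant \(A\).
\end{abstract}

\section{Introduction}
Above the capacity of a discrete memoryless channel, the probability of
correct decoding vanishes as the block length \(n\) grows, as
Wolfowitz showed in \cite{wolfowitz57}.
Arimoto \cite{arimoto73} quantified this decay by proving that
every code of rate \(R\) has error probability
\begin{align}
\label{eq:arimoto}
\Pe\geq 1-e^{-n\Esc(R)},
\end{align}
where \(\Esc\) is the strong converse exponent;
see \cite{polyanskiyV10} for a derivation by data processing.
The exponent is the correct one by the work of Omura \cite{omura75}
and of Dueck and K\"orner \cite{dueckK79}, who also determined it
for codes of a fixed composition.
Joudeh and Tan \cite{joudehT26} have recently clarified the relation
between these two results.

For constant composition codes, Cheng and Nakibo\u{g}lu \cite{chengN20}
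sharpened \eqref{eq:arimoto} to
\begin{align}
\label{eq:RSC}
\Pe\geq 1-A n^{-0.5(1-\Esc'(R))}e^{-n\Esc(R)}
\end{align}
with an explicit \(A\) that is free of \(n\).
Their proof, the only one we know of in the literature, cuts the range of
the log-likelihood ratio into unit slices.
It bounds the slices below a threshold in one way and those above it in
another, sums two geometric series, tunes the threshold, and averages over
the messages with Jensen's inequality.
The power of \(n\) comes from the Berry--Esseen theorem with
Shevtsova's constant \cite{shevtsova10}.
A bound of the same order can also be assembled from Wolfowitz's threshold
converse and the tail estimate of Polyanskiy, Poor, and Verd\'u
\cite[Lemma 47]{polyanskiyPV10}, but that estimate is itself proved by
slicing and the Berry--Esseen theorem.

The proof given here needs neither slices nor a normal approximation.
It has two steps.
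First, we derive \eqref{eq:arimoto} in a way that retains one extra factor:
the expectation of a fixed unimodal function of the log-likelihood ratio.
This function has height one, and replacing it by one gives
\eqref{eq:arimoto}.
Second, we show with the Cauchy--Schwarz inequality that the extra factor is
\(O(n^{-1/2})\), which gives \eqref{eq:RSC}.

Both steps have precedents.
The first is a tilted form of the hockey-stick divergence.
Up to a shift and a scaling, the same unimodal function is used in
differential privacy by Alghamdi \emph{et al.} \cite{alghamdi22},
together with a normal approximation; bounding it by its maximum gives
the conversion rule of Canonne, Kamath, and Steinke \cite{canonneKS20}.
The second step is Stein's concentration argument, see \cite{hoC78},
as developed by Chen and Shao \cite{chenS01}, \cite[Lemma 3.1]{chenGS11}.
We follow the exposition in \cite[\S2.3]{chen14}, with a unimodal function
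in place of the indicator of an interval.
Our contribution is to show that these two devices, which we prove in full,
suffice for the theorem of \cite{chengN20}, its constant included.

The paper is laid out as follows.
Notation is fixed in \S\ref{sec:model}, and the two steps are carried out in
\S\ref{sec:HT}.
The single-letter quantities appearing in the theorem are recalled in
\S\ref{sec:augustin}.
The converse is stated and proved in \S\ref{sec:RSC},
and \S\ref{sec:discussion} comments on the scope of the argument.

\section{Model and Notation}\label{sec:model}
We write \(\E_{q}\) for expectation under \(q\),
\(w\prec q\) when \(w\) is absolutely continuous with respect to \(q\),
and \(z^{+}\) for \(\max\{z,0\}\).

A \emph{channel} \(W\) assigns to each letter \(x\) of an input set a
probability measure \(W(x)\) on a common, arbitrary, measurable output space.
It is used \(n\) times without memory, so the word \((x_1,\ldots,x_n)\)
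produces the output law \(\bigotimes_{t=1}^{n}W(x_t)\).
Throughout, \(p\) is a probability mass function of finite support on the
input set, and \(x\) ranges over that support.

An \((M,L)\) \emph{code} of length \(n\) consists of codewords
\((x_1(m),\ldots,x_n(m))\) for \(m=1,\ldots,M\) and a measurable decoder
that maps each output word to a list of at most \(L\) messages.
Let \(\ev_m\) be the event that \(m\) is on the list.
The rate, the probability of correct decoding, and the average error
probability are
\begin{align}
\notag
R&\triangleq\tfrac{1}{n}\ln\tfrac{M}{L},
&
\Pc&\triangleq\tfrac{1}{M}\sum\nolimits_{m}w_m(\ev_m),
&
\Pe&\triangleq 1-\Pc,
\end{align}
where \(w_m\triangleq\bigotimes_{t=1}^{n}W(x_t(m))\).
The code has \emph{composition} \(p\) if each letter \(x\) occurs exactly
\(np(x)\) times in every codeword.

\section{Hypothesis Testing, Tilting, and Stein's Concentration Argument}
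\label{sec:HT}
This section contains the two lemmas behind the converse.
The first compares the probabilities of an event under two hypotheses,
and is stated in terms of the following standard notions.

\begin{definition}
For probability measures \(w\prec q\), the \emph{R\'enyi divergence}
of order \(\alpha\geq1\) is
\begin{align}
\notag
D_{\alpha}(w\Vert q)\triangleq
\begin{cases}
\tfrac{1}{\alpha-1}\ln\E_{q}\big[(\der{w}{q})^{\alpha}\big] & \alpha>1,\\
\E_{w}\big[\ln\der{w}{q}\big] & \alpha=1.
\end{cases}
\end{align}
It is infinite if \(w\not\prec q\).
When it is finite, the \emph{tilted probability measure} \(w_{\alpha}^{q}\)
is given by
\begin{align}
\label{eq:tilt}
\der{w_{\alpha}^{q}}{q}\triangleq
e^{(1-\alpha)D_{\alpha}(w\Vert q)}\big(\der{w}{q}\big)^{\alpha}.
\end{align}
\end{definition}

For \(\alpha>1\) we abbreviate \(s\triangleq\alpha-1\) and put
\begin{align}
\notag
h_{\alpha}(u)\triangleq e^{-\alpha u}(\alpha e^{u}-s)^{+},
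\qquad u\in\mathbb{R}.
\end{align}
This function vanishes up to \(u=\ln\frac{s}{\alpha}\), and beyond that point
its derivative is \(\alpha s e^{-\alpha u}(1-e^{u})\).
Hence it rises to \(h_{\alpha}(0)=1\) and then falls. Its integral is
\begin{align}
\label{eq:area}
\int h_{\alpha}(u)\,\mathrm{d}u
=\big(\tfrac{\alpha}{s}\big)^{\alpha}-\big(\tfrac{\alpha}{s}\big)^{s}
=\tfrac{1}{s}\big(\tfrac{\alpha}{s}\big)^{s}.
\end{align}

\begin{lemma}\label{lem:tilt}
Let \(\alpha>1\), \(D_{\alpha}(w\Vert q)<\infty\), and
\(\xi=\ln\der{w}{q}\).
Then every event \(\ev\) and every \(\tau\in\mathbb{R}\) satisfy
\begin{align}
\notag
\alpha w(\ev)-s e^{\tau}q(\ev)
\leq e^{s(D_{\alpha}(w\Vert q)-\tau)}\,
\E_{w_{\alpha}^{q}}[h_{\alpha}(\xi-\tau)].
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:tilt}]
The left side is \(\int_{\ev}(\alpha\der{w}{q}-se^{\tau})\,\mathrm{d}q\).
By \eqref{eq:tilt}, the right side is
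\(\int(\alpha\der{w}{q}-se^{\tau})^{+}\mathrm{d}q\).
\end{proof}

For product measures, \(\xi\) is a sum of independent terms under
\(w_{\alpha}^{q}\). The second lemma then bounds the expectation above,
whatever the value of \(\tau\).

\begin{lemma}\label{lem:stein}
Let \(\xi\) be the sum of independent random variables
\(\xi_1,\ldots,\xi_n\) with finite third moments, let
\(a_k=\frac{1}{n}\sum_{t}\E\big[|\xi_t-\E[\xi_t]|^{k}\big]\),
and suppose that \(a_2>0\).
Let \(h:\mathbb{R}\to[0,1]\) be nondecreasing on \((-\infty,c]\) and
nonincreasing on \([c,\infty)\) for some \(c\), with integral
\(\ell<\infty\). Then
\begin{align}
\label{eq:stein}
\E[h(\xi)]\leq
\tfrac{1}{\sqrt{na_2}}\Big(\tfrac{2}{3}\ell+2\tfrac{a_3}{a_2}\Big).
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:stein}]
By translating \(h\), we may assume that each \(\xi_t\) has mean zero.
Put \(\sigma=\sqrt{na_2}\) and \(\rho=a_3/a_2\).

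The graph of \(g(u)\triangleq\max_{|z|\leq\rho}h(u+z)\) is that of \(h\) with
a plateau of width \(2\rho\) inserted at the peak.
Thus \(\int g\leq\ell+2\rho\), and \(g\) has an indefinite integral \(f\)
with \(|f|\leq\frac{\ell}{2}+\rho\).
Since \(g\) is nonnegative, and at least \(h(u)\) on \([u-\rho,u+\rho]\),
\begin{align}
\notag
h(u)\min\{z^{2},\rho|z|\}\leq z\,(f(u)-f(u-z))
\qquad\forall u,z\in\mathbb{R}.
\end{align}
Take \(u=\xi\) and \(z=\xi_t\), and sum over \(t\).
Independence gives \(\E[\xi_t f(\xi-\xi_t)]=0\), so
\(T\triangleq\sum_{t}\min\{\xi_t^{2},\rho|\xi_t|\}\) satisfies
\begin{align}
\label{eq:upper}
\E[h(\xi)T]\leq\E[\xi f(\xi)]\leq\big(\tfrac{\ell}{2}+\rho\big)\sigma.
\end{align}
Next, because \(|z|(|z|-2\rho)^{2}\geq0\), we have
\begin{align}
\notag
z^{2}-\tfrac{|z|^{3}}{4\rho}\leq\min\{z^{2},\rho|z|\}\leq\rho|z|.
\end{align}
The first inequality gives \(\E[T]\geq\frac{3}{4}\sigma^{2}\).
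The second, with independence, gives \(\Var[T]\leq\rho^{2}\sigma^{2}\).
Also \(\Var[h(\xi)]\leq\frac14\), as \(0\leq h\leq1\).
The Cauchy--Schwarz inequality for the covariance of \(h(\xi)\) and \(T\)
now yields
\begin{align}
\label{eq:lower}
\E[h(\xi)T]\geq\tfrac{3}{4}\sigma^{2}\,\E[h(\xi)]-\tfrac{1}{2}\rho\sigma.
\end{align}
Comparing \eqref{eq:upper} with \eqref{eq:lower} proves \eqref{eq:stein}.
\end{proof}

\begin{remark}
A reader who grants the Berry--Esseen theorem, as \cite{chengN20} does,
can skip this proof.
With the constant \(0.56\) of \cite{shevtsova10}, that theorem bounds the
probability that \(\xi\) falls in an interval of length \(b\) by
\((b/\sqrt{2\pi}+1.12\rho)/\sigma\).
Integrating over the intervals \(\{h>\lambda\}\), \(0<\lambda<1\), gives
\eqref{eq:stein} with \(1/\sqrt{2\pi}\) and \(1.12\) in place of \(2/3\)
and \(2\). We do not use this.
\end{remark}

\section{Augustin Information and the Strong Converse Exponent}
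\label{sec:augustin}
Here we recall the exponent and identify the order at which it is attained.
This material involves neither codes nor the block length, and we treat it
as in \cite[\S IV]{chengN20}.

\begin{definition}
The \emph{Augustin information} of order \(\alpha\geq1\) and the
\emph{strong converse exponent} are
\begin{align}
\label{eq:information}
I_{\alpha}(p;W)&\triangleq
\inf\nolimits_{q}\sum\nolimits_{x}p(x)D_{\alpha}(W(x)\Vert q),
\\
\label{eq:exponent}
\Esc(R)&\triangleq
\sup\nolimits_{\alpha>1}\tfrac{\alpha-1}{\alpha}\big(R-I_{\alpha}(p;W)\big),
\end{align}
where \(q\) ranges over the probability measures on the output space.
\end{definition}

We use three facts from \cite[Lemmas 13 and 17]{nakiboglu19};
the proof in \cite{chengN20} imports the same ones.
\begin{enumerate}
\item[(a)] The infimum in \eqref{eq:information} is finite and has a unique
minimizer \(q_{\alpha}\), the \emph{Augustin mean}.
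If \(V_{\alpha}(x)\) is the tilted measure \eqref{eq:tilt} for
\(w=W(x)\) and \(q=q_{\alpha}\), then
\(\sum_{x}p(x)V_{\alpha}(x)=q_{\alpha}\).
\item[(b)] On \([1,\infty)\), the function
\(r(\alpha)\triangleq I_{1}(p;V_{\alpha})\) is either constant, or
continuous and strictly increasing.
\item[(c)] For \(\alpha>1\), with
\(d(\alpha)\triangleq\sum_{x}p(x)D_{1}(V_{\alpha}(x)\Vert W(x))\),
\begin{align}
\notag
I_{\alpha}(p;W)&=r(\alpha)-\tfrac{\alpha\, d(\alpha)}{\alpha-1},
&
\tfrac{\partial}{\partial\alpha}I_{\alpha}(p;W)
&=\tfrac{d(\alpha)}{(\alpha-1)^{2}}.
\end{align}
\end{enumerate}

Note that \(r(1)=I_{1}(p;W)\), and write
\(r(\infty)=\lim_{\alpha\uparrow\infty}r(\alpha)\).
Suppose that \(r(1)<R<r(\infty)\).
By (c), the expression maximized in \eqref{eq:exponent} has derivative
\((R-r(\alpha))/\alpha^{2}\).
By (b), it is therefore maximal at \(\alpha^{*}=r^{-1}(R)>1\):
\begin{align}
\label{eq:order}
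r(\alpha^{*})&=R,
&
\Esc(R)&=\tfrac{\alpha^{*}-1}{\alpha^{*}}\big(R-I_{\alpha^{*}}(p;W)\big).
\end{align}
So the convex function \(\Esc\) has a supporting line of slope
\(1-1/r^{-1}(R)\) at each such \(R\).
The difference quotient between two rates lies between their two slopes,
and \(r^{-1}\) is continuous. Hence
\begin{align}
\label{eq:slope}
\Esc'(R)=1-\tfrac{1}{\alpha^{*}}.
\end{align}

\section{The Refined Strong Converse}\label{sec:RSC}
\begin{theorem}\label{thm:refined}
Consider any \((M,L)\) code of length \(n\) and composition \(p\) on any
channel \(W\), with \(I_{1}(p;W)<R<r(\infty)\).
Then the order \(\alpha\triangleq1/(1-\Esc'(R))\) satisfies
\(I_{1}(p;V_{\alpha})=R\), and
\begin{align}
\label{eq:new}
\Pe&\geq1-B^{\frac{1}{\alpha}}\,n^{-\frac{1}{2\alpha}}e^{-n\Esc(R)}
\\
\label{eq:old}
&\geq1-2e^{\alpha}\big(\tfrac{\varDelta}{\alpha-1}\big)^{\frac{1}{\alpha}}
n^{-\frac{1}{2\alpha}}e^{-n\Esc(R)},
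\end{align}
where, with \(s=\alpha-1\) and \(\zeta_x=\ln\der{W(x)}{q_{\alpha}}\),
\begin{align}
\notag
a_k&\triangleq\sum\nolimits_{x}p(x)\,
\E_{V_{\alpha}(x)}\Big[\big|\zeta_x-\E_{V_{\alpha}(x)}[\zeta_x]\big|^{k}\Big],
\\
\notag
B&\triangleq\tfrac{1}{\sqrt{a_2}}
\Big(\tfrac{2}{3s}\big(\tfrac{\alpha}{s}\big)^{s}+2\tfrac{a_3}{a_2}\Big),
\\
\notag
\varDelta&\triangleq\tfrac{1}{e\sqrt{a_2}}
\Big(\tfrac{1}{\sqrt{2\pi}}+1.12\tfrac{a_3}{a_2}\Big).
\end{align}
\end{theorem}

\begin{theorem}\label{thm:arimoto}
At every rate, an \((M,L)\) code of length \(n\) and composition \(p\)
satisfies \(\Pe\geq1-e^{-n\Esc(R)}\).
\end{theorem}

Theorem \ref{thm:refined} with the bound \eqref{eq:old} is
\cite[Thm.~1]{chengN20}, and Theorem \ref{thm:arimoto} for
\(R\geq r(\infty)\) is \cite[Thm.~2]{chengN20}.

The constants in Theorem \ref{thm:refined} are always finite.
By (a), the density of \(V_{\alpha}(x)\) with respect to \(q_{\alpha}\) is at
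most \(1/p(x)\), so that of \(W(x)\) is bounded too.
As \(z^{\alpha}|\ln z|^{3}\) is bounded on bounded subsets of \((0,\infty)\),
we get \(a_3<\infty\).
If \(a_2\) were zero, the density of each \(W(x)\) would be almost surely
constant where it is positive. That would force \(V_{\alpha}(x)=W(x)\) and
\(R=I_{1}(p;W)\), so \(a_2>0\).

\begin{proof}[Proof of Theorem \ref{thm:refined}]
By \eqref{eq:slope} we have \(\alpha=\alpha^{*}\), so the first assertion is
part of \eqref{eq:order}.

Let \(q=q_{\alpha}^{\otimes n}\) and fix a message \(m\).
The tilted measure of \(w_m\) and \(q\) is
\(\bigotimes_{t}V_{\alpha}(x_t(m))\), and under it
\(\ln\der{w_m}{q}=\sum_{t}\zeta_{x_t(m)}(y_t)\) is a sum of independent terms.
Since the codeword has composition \(p\), the averaged moments of these terms
are \(a_2\) and \(a_3\), and \(D_{\alpha}(w_m\Vert q)=nI_{\alpha}(p;W)\).
Apply Lemma \ref{lem:tilt}, and then Lemma \ref{lem:stein} to
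\(h_{\alpha}(\cdot-\tau)\), whose integral is \eqref{eq:area}.
With \(\epsilon=B/\sqrt{n}\), we obtain for every \(\tau\)
\begin{align}
\label{eq:message}
\alpha w_m(\ev_m)-se^{\tau}q(\ev_m)
\leq\epsilon\,e^{s(nI_{\alpha}(p;W)-\tau)}.
\end{align}
No output lies in more than \(L\) of the sets \(\ev_m\), so
\(\frac{1}{M}\sum_{m}q(\ev_m)\leq e^{-nR}\).
Averaging \eqref{eq:message} over \(m\) gives
\begin{align}
\notag
\alpha\Pc-se^{\tau-nR}\leq\epsilon\,e^{s(nI_{\alpha}(p;W)-\tau)}.
\end{align}
We may assume \(\Pc>0\) and take \(e^{\tau}=\Pc e^{nR}\).
The left side becomes \(\Pc\), and multiplying by \(\Pc^{s}\) leaves
\begin{align}
\label{eq:main}
\Pc^{\alpha}\leq\epsilon\,e^{-ns(R-I_{\alpha}(p;W))}.
\end{align}
In view of \eqref{eq:order}, this is \eqref{eq:new}.

It remains to compare the two constants.
The function \(\ln z-z/7\) has maximum \(\ln7-1<1\), so
\(s\ln\frac{\alpha}{s}\leq s+\frac{\alpha}{7}\leq2s+\frac17\).
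Using also \(2s\leq e^{2s}\) and
\(\frac23e^{1/7}<0.77<\frac{2}{\sqrt{2\pi}}\), we find
\begin{align}
\label{eq:compare}
sB\leq\tfrac{e^{2s}}{\sqrt{a_2}}\Big(0.77+\tfrac{a_3}{a_2}\Big)
\leq2e^{2s+1}\varDelta\leq2^{\alpha}e^{\alpha^{2}}\varDelta,
\end{align}
which gives \eqref{eq:old}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arimoto}]
Since \(h_{\alpha}\leq1\), Lemma \ref{lem:tilt} alone gives
\eqref{eq:message}, and hence \eqref{eq:main}, with \(\epsilon=1\) for every
\(\alpha>1\) and every rate.
Take the \(\alpha\)th root and optimize over \(\alpha\).
\end{proof}

\section{Discussion}\label{sec:discussion}
The refinement of Arimoto's bound rests on one property of the
log-likelihood ratio: under the tilted measure it is spread out on the scale
\(\sqrt{n}\).
Whether its law is close to a Gaussian plays no role.
Neither does the position of its mean relative to \(\tau\), which is why
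\(\tau\) could be defined through the unknown \(\Pc\).
The shorter route also improves the constant.
By the last step of \eqref{eq:compare}, the prefactor in \eqref{eq:old} is at
least \((2e^{\alpha-1})^{(\alpha-1)/\alpha}\) times the one in \eqref{eq:new}.

Lemma \ref{lem:stein} supplies upper bounds only.
The matching achievability result for hypothesis testing in the appendix of
\cite{chengN20} and the refined sphere packing bound of \cite{nakiboglu20}
use lower bounds on the tilted probability of an interval.
They are not needed for the strong converse, and the present argument does
not replace the Berry--Esseen theorem in their proofs.

\end{document}
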